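\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\pw}{\mathbf{pw}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\title{Jungles, median orders, and optimal approximation of pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin and Pilipczuk showed that in a semi-complete digraph one can find, in fixed-parameter tractable time, a $k$-jungle or a path decomposition of width $4k^2+7k$. We determine the best possible width in this statement: it is $5k-\Theta(\sqrt{k\log k})$, and it can be attained in time $k^{O(1)}n^2$ on $n$-vertex inputs. We also prove the following.
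\begin{itemize}
\item The pathwidth of a semi-complete digraph has a deterministic polynomial-time $2$-approximation. The best previous ratio was $6$.
\item One can decide in time $O(2^kk^4n^2)$ whether a semi-complete digraph has pathwidth at most $k$. The best previous bound was $2^{O(k\log k)}n^2$.
\item Computing the pathwidth of a tournament is \NP-hard. Under the Small Set Expansion Hypothesis, so is approximating it within any constant factor below $2$.
\end{itemize}
\end{abstract}

\section{Introduction}

\noindent\textbf{Width measures} are most useful when they come with obstacles. An algorithm that returns either a narrow decomposition or a highly connected piece of the input gives something to work with in both cases. Such an algorithm raises two quantitative questions. How wide must the decomposition be allowed to get when the obstacle is absent? And how close to the optimal width can one come in polynomial time?

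\lead{Tournaments,} and more generally semi-complete digraphs, have a containment theory built around pathwidth~\cite{FS,KS}. The basic obstacle is the \emph{$k$-jungle}, a set of $k$ vertices no two of which are separated by a separation of order less than $k$. It forces pathwidth at least $k-1$, and Fradkin and Seymour~\cite{FS} proved that large pathwidth in turn forces a large jungle. Fomin and Pilipczuk~\cite{FP13} made this fixed-parameter tractable: in time $2^{O(k\log k)}n^3\log n$ their algorithm finds a $k$-jungle or a path decomposition of width at most $4k^2+7k$. From this they derived algorithms for topological containment and rooted immersion.

\lead{Later work.} Using orderings by outdegree, Pilipczuk~\cite{Pil} reduced the running time to a polynomial and the width to $O(k)$, with a large hidden constant. He also gave a $7$-approximation of pathwidth, and the ratio is $6$ in the journal version~\cite{FP19}. For deciding whether the pathwidth is at most $k$ he obtained running time $2^{O(k\log k)}n^2$. Kitsunai, Kobayashi and Tamaki~\cite{KKT} gave a $(2k+1)^{2k}n^{O(1)}$ algorithm that extends to almost semi-complete digraphs. Computing a path decomposition remains the first step of other algorithms on this class, for instance the recent one for cycle rank~\cite{KKL}. Cutwidth is \NP-hard on semi-complete digraphs~\cite{BPP}; we are not aware of an earlier proof of the same for pathwidth.

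\lead{Our results.} We answer both questions above for the pathwidth of semi-complete digraphs. The first answer is the tight form of the main theorem of~\cite{FP13}. Put $m_k=0$ for $k\le128$ and $m_k=\lfloor\frac1{12}\sqrt{(k-1)\log_2(k-1)}\rfloor$ for $k>128$.

\begin{theorem}\label{thm:jungle}
Given an $n$-vertex semi-complete digraph $T$ and an integer $k\ge2$, one can find in time $k^{O(1)}n^2$
\begin{itemize}
\item[(1)] either a path decomposition of $T$ of width at most $5k-6-m_k$,
\item[(2)] or a $k$-jungle in $T$.
\end{itemize}
\end{theorem}

Neither the constant $5$ nor the order of the second term can be improved, whatever the running time.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there is a tournament with no $k$-jungle and with pathwidth at least $5k-46\lceil\sqrt{k\ln k}\rceil$.
\end{theorem}

The proof of Theorem~\ref{thm:jungle} does not use the bundles of~\cite{FS,FP13}. We allow separations to cross and uncross them only at the end. Unions of many separations are controlled by median orders, through the counting argument that Havet and Thomass\'e~\cite{HT} devised for the second neighbourhood problem.

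By Theorem~\ref{thm:lower}, jungles cannot certify an approximation ratio below $5$. Other certificates do better.

\begin{theorem}\label{thm:approx}
Given an $n$-vertex semi-complete digraph $T$ and an integer $k\ge1$, one can in time $k^{O(1)}n^2$ either find a path decomposition of $T$ of width at most $2k$, or correctly conclude that $\pw(T)>k$.
\end{theorem}

Since pathwidth $0$ means that $T$ is acyclic, trying $k=1,2,\ldots$ gives a $2$-approximation. The main observation is that every separation is approximately described by a prefix of the outdegree ordering or by the neighbourhoods of two vertices. We call these descriptions \emph{frames}. Prefixes are the tool of~\cite{Pil}. Neighbourhoods of pivot vertices are the tool of the randomized $2$-approximation for \textsc{Feedback Vertex Set} in tournaments~\cite{LMM}, and Modak and Saurabh~\cite{MS} recently combined the two to obtain a deterministic $2$-approximation for that problem. Frames also remove the logarithm from the exponent of the exact algorithm.

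\begin{theorem}\label{thm:exact}
Given an $n$-vertex semi-complete digraph $T$ and an integer $k\ge1$, one can in time $O(2^kk^4n^2)$ either find a path decomposition of $T$ of width at most $k$, or correctly conclude that $\pw(T)>k$.
\end{theorem}

All three algorithms are deterministic. Finally, the ratio in Theorem~\ref{thm:approx} is optimal under the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS}.

\begin{theorem}\label{thm:hard}
Computing the pathwidth of a tournament is \NP-hard. Assuming SSEH, for every $\varepsilon>0$ it is \NP-hard to approximate it within a factor of $2-\varepsilon$.
\end{theorem}

\lead{Outline.} Section~\ref{sec:prelim} fixes notation and collects standard tools. Theorems~\ref{thm:jungle}--\ref{thm:exact} are proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists what remains open. Two routine proofs are given in Appendix~\ref{app:omitted}, and Theorem~\ref{thm:hard} is proved in Appendix~\ref{app:hard}.

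\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel arcs. A digraph is \emph{semi-complete} if any two distinct vertices are joined by at least one arc, and a \emph{tournament} if they are joined by exactly one. Throughout, $T=(V,E)$ is semi-complete and $n=|V|$. We write $d^+(v)$ for the outdegree of $v$, and $N^+[v]$, $N^-[v]$ for its closed out- and in-neighbourhoods. For $L\subseteq V$ put
\[
N^+[L]=\bigcup_{v\in L}N^+[v],\qquad N^+(L)=N^+[L]\setminus L,\qquad R(L)=V\setminus N^+[L],\qquad \partial(L)=|N^+(L)|.
\]
The sets $L$, $N^+(L)$, $R(L)$ partition $V$, and no arc goes from $L$ to $R(L)$. Since $|N^+[L]|$ is a coverage function, $\partial$ is submodular:
$\partial(L\cap M)+\partial(L\cup M)\le\partial(L)+\partial(M)$.

\lead{Separations and jungles.} A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no arc from $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{$k$-jungle} is a set $Z$ of $k$ vertices such that no separation of order less than $k$ has vertices of $Z$ in both $A\setminus B$ and $B\setminus A$. The pair $(N^+[L],V\setminus L)$ is a separation of order $\partial(L)$, and every separation satisfies $N^+[A\setminus B]\subseteq A$. Hence a $k$-element set is a $k$-jungle if and only if it does not meet both $L$ and $R(L)$ for any $L$ with $\partial(L)<k$.

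\lead{Pathwidth and chains.} A \emph{path decomposition} is a sequence $(W_1,\ldots,W_r)$ of subsets of $V$, called \emph{bags}, with two properties. Every vertex occurs in a nonempty interval of bags, and for every arc $(u,v)$ the first bag containing $v$ is not later than the last bag containing $u$. The \emph{width} is $\max_i|W_i|-1$, and the \emph{pathwidth} $\pw(T)$ is the least possible width.

A \emph{$p$-chain to $C\subseteq V$} is a sequence $\emptyset=L_0\subset L_1\subset\dots\subset L_{|C|}=C$ with $|L_t|=t$ and $\partial(L_t)\le p$ for all $t$. The next lemma is well known~\cite{Kin,YC}; its proof is recalled in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:chain}
We have $\pw(T)\le p$ if and only if there is a $p$-chain to $V$. Such a chain yields a path decomposition of width at most $p$ in time $O(n^2)$.
\end{lemma}

\lead{Degrees.} Among any $2d+1$ vertices of $T$, one has at least $d$ out-neighbours among the others. Hence a semi-complete digraph has at most $2d+1$ vertices of outdegree at most $d$. Note also that every vertex of $R(L)$ has an arc to every vertex of $L$. We use three results of Pilipczuk.

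\begin{proposition}[\cite{Pil}]\label{prop:pil}
Let $k\ge1$.
\begin{itemize}
\item[(a)] If $T$ has $5k+2$ vertices whose outdegrees pairwise differ by at most $k$, then $\pw(T)>k$.
\item[(b)] In time $O(kn^2)$ one can find a path decomposition of width at most $7k$ or conclude that $\pw(T)>k$.
\item[(c)] In time $k^{O(1)}n^2$ one can find a path decomposition of width $O(k)$ or a $k$-jungle.
\end{itemize}
\end{proposition}

Part (c) is the combination of his approximation algorithm with his extraction of short jungles from degree tangles and matching tangles. The proposition only serves to speed up our algorithms. The widths we obtain do not depend on it.

\lead{Cut queries.} For $X,P\subseteq V$ define
\[
\kappa(X,P)=\min_{L\subseteq P}\big(|N^+[L]\cup X|-|L|\big).
\]
A \emph{cut query with bound $b$} asks whether $\kappa(X,P)\le b$ and, if so, for a set $L$ attaining the minimum. This is a minimum vertex cut problem; see Appendix~\ref{app:omitted} for the proof of the following lemma.

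\begin{lemma}\label{lem:query}
Suppose that a path decomposition of width $O(k)$ is given. After preprocessing in time $O(n^2)$, one can compute $N^+[L]$ for any $L$ in time $O(kn)$, and answer any cut query with bound $O(k)$ in time $O(k^2n)$.
\end{lemma}

One query suffices to minimize $\partial(L)$ subject to $K\subseteq L\subseteq C$, where $K\subseteq C$ are given: if $L$ attains $\kappa(N^+[K],C)$, then $L\cup K$ is a minimizer. In particular, one query minimizes $\partial(L)$ subject to $x\in L$ and $y\in R(L)$, because these conditions say $\{x\}\subseteq L\subseteq V\setminus N^-[y]$.

\section{Main results}\label{sec:main}

\subsection{Assembling a decomposition}

Our approximation algorithms produce sequences of sets that need not be nested. Define the \emph{cost} of moving from $L$ to $L'$ as
\[
c(L,L')=\partial(L')+|L'\setminus L|=|N^+[L']|-|L\cap L'|.
\]
The next lemma is an algorithmic form of the uncrossing argument behind monotonicity in graph searching~\cite{BS}. Minimum separations are used in a similar way in~\cite{Nag,KKT}.

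\begin{lemma}\label{lem:stitch}
Let $\emptyset=L_0,L_1,\ldots,L_r=V$ be sets with $c(L_{i-1},L_i)\le p+1$ for all $i\ge1$. Then a $p$-chain to $V$ can be found using $r$ cut queries with bound $p$, $r$ computations of out-neighbourhoods, and $O(rn)$ further time.
\end{lemma}

\begin{proof}
Suppose that we have a $p$-chain to some $C\supseteq L_{i-1}$, stored as an ordering of $C$. Initially $C=\emptyset$. We construct a $p$-chain to a superset of $L_i$.

Let $K=L_{i-1}\cap L_i$, and let $K'$ minimize $\partial$ subject to $K\subseteq K'\subseteq C$. Note that $\partial(K')\le\partial(C)\le p$. For every $J\subseteq C$ we have $\partial(J\cup K')\ge\partial(K')$, so submodularity gives $\partial(J\cap K')\le\partial(J)$. Thus, intersecting our chain with $K'$ and dropping repetitions gives a $p$-chain to $K'$.

Now add the vertices of $L_i\setminus K'$ one at a time. Each set obtained has the form $J\cup K'$ with $K\subsetneq J\subseteq L_i$. Since $K\subseteq J\cap K'\subseteq C$, we have $\partial(J\cap K')\ge\partial(K')$, and so
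\[
\partial(J\cup K')\le\partial(J)\le|N^+[L_i]|-|K|-1=c(L_{i-1},L_i)-1\le p.
\]
This gives a $p$-chain to $K'\cup L_i$.
\end{proof}

\subsection{Finding a jungle: proof of Theorem~\ref{thm:jungle}}

We begin with a property of median orders. Its proof follows the argument of Havet and Thomass\'e~\cite{HT}. The algorithm never has to compute such an order.

\begin{lemma}\label{lem:median}
Every nonempty set $U\subseteq V$ contains vertices $x$ and $y$ such that for all $M\subseteq V$:
\begin{itemize}
\item[(i)] if $x\in M$, then $|U\cap R(M)|\le|U\cap N^+(M)|$, and hence $|U|\le|M|+2|U\cap N^+(M)|$;
\item[(ii)] if $y\in R(M)$, then $|U\cap M|\le|U\cap N^+(M)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a spanning tournament of $T[U]$. Order $U$ as $u_1,\ldots,u_s$ so that this tournament has as many arcs $(u_i,u_j)$ with $i<j$ as possible. For $i<j$, the vertex $u_i$ has arcs to at least half of $u_{i+1},\ldots,u_j$, since otherwise moving it right after $u_j$ would improve the order. Symmetrically, $u_j$ has arcs from at least half of $u_i,\ldots,u_{j-1}$. Put $x=u_1$ and $y=u_s$.

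Suppose that $x\in M$, and split the order into intervals by cutting just before each vertex of $M$. The first vertex of an interval lies in $M$, and the others lie in $N^+(M)\cup R(M)$. At least half of the others are out-neighbours of the first, so they lie in $N^+(M)$. Summing over the intervals gives (i).

For (ii), cut just after each vertex of $R(M)$. The last vertex of an interval lies in $R(M)$, and the others lie in $M\cup N^+(M)$. At least half of the others are in-neighbours of the last, so they lie in $N^+(M)$. Summing gives (ii).
\end{proof}

For the rest of this subsection let $q=k-1$ and $m=m_k$. The following lemma describes one round of the algorithm.

\begin{lemma}\label{lem:step}
Let $L\ne V$ satisfy $\partial(L)\le q$. Then one can find either a $k$-jungle, or sets $L'$ and $L''$ such that
\[
\partial(L')\le q,\qquad |L'|>|L|,\qquad c(L,L'')\le5q-m,\qquad c(L'',L')\le5q-m.
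\]
This takes $O(k^2)$ cut queries with bound $q$, $O(k^2)$ computations of out-neighbourhoods, and $k^{O(1)}n$ further time, once the vertices are sorted by outdegree.
\end{lemma}

\begin{proof}
We first find $L'$ with $c(L,L')\le5q$. If this bound is nearly attained, we then split the move in two.

\lead{(a) Construction of $L'$.} Let $K$ consist of $7q+1$ vertices of $V\setminus L$ with the smallest outdegrees in $T$; if there are not that many, let $K=V\setminus L$. For all $x,y\in K$, look for a set $L_{xy}$ with $\partial(L_{xy})\le q$, $x\in L_{xy}$ and $y\in R(L_{xy})$. Consider the family formed by the sets found, together with $L$ and $V$. Let $\Ff_\le$ consist of its members of size at most $|L|$, and let $\Ff_>$ consist of the others. Define
\[
X=\bigcup_{M\in\Ff_\le}M,\qquad Y=\bigcup_{M\in\Ff_>}R(M),\qquad Z=K\setminus(X\cup Y).
\]
If $L_{xy}$ exists, then $x\in X$ or $y\in Y$. So any $k$ vertices of $Z$ form a $k$-jungle, and we may assume that $|Z|\le q$.

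If $X\neq\emptyset$, apply Lemma~\ref{lem:median}(i) to $U=X$, with $M\in\Ff_\le$ containing the vertex $x$ given by the lemma. This yields $|X|\le|L|+2q$. Since $L\subseteq X$, in any case
\begin{equation}\label{eq:X}
|X\setminus L|\le2q.
\end{equation}
Likewise, Lemma~\ref{lem:median}(ii) applied to $U=Y$ shows that some $L'\in\Ff_>$ satisfies $|L'\cap Y|\le q$; if $Y=\emptyset$, we may take $L'=V$. We find such a set by scanning $\Ff_>$. Then
\begin{equation}\label{eq:split}
L'\cap K\subseteq((X\cap L')\setminus L)\cup Z\cup(L'\cap Y),
\end{equation}
and therefore $|L'\cap K|\le4q$.

We claim that $L'\setminus L=L'\cap K$. This is clear if $K=V\setminus L$. Otherwise $|K\cap R(L')|\ge(7q+1)-4q-q=2q+1$, so some vertex of $K\cap R(L')$ has at least $q$ out-neighbours in $R(L')$. Its outdegree is at least $|L'|+q$. Every vertex of $L'$ has outdegree less than $|N^+[L']|\le|L'|+q$, so the claim follows from the choice of $K$.

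Thus $|L'\setminus L|\le4q$ and $c(L,L')\le5q$. If $c(L,L')\le5q-m$, we return $L''=L'$.

\lead{(b) Construction of $L''$.} Now suppose that $c(L,L')>5q-m$. Then $m>0$, so $q\ge128$ and $m\le q/48$. Moreover $|L'\setminus L|>4q-m$. By~\eqref{eq:split}, the set $X_1=(X\cap L')\setminus L$ has more than $2q-m$ elements. Let $G_0$ be the set of vertices of $X_1$ with fewer than $3m$ out-neighbours outside $X$.

\begin{claim}\label{cl:sparse}
$|G_0|\ge2m$.
\end{claim}

Suppose not. Choose $D\subseteq N^+(L)$ with $|D|\le3m$ and $|N^+(L)\setminus D|\le q-3m$, and put $U=(L\cup X_1)\setminus(G_0\cup D)$. Then $U\subseteq X$ and $|U|>|L|+2q-6m$. Also
\[
|U\cap R(L)|\ge|X_1|-q-|G_0|>q-3m\ge|U\cap N^+(L)|.
\]
Hence the vertex $x\in U$ given by Lemma~\ref{lem:median}(i) is not in $L$, so $x\in X_1\setminus G_0$. Take $M\in\Ff_\le$ containing $x$. From $|U|\le|L|+2|U\cap N^+(M)|$ we get $|U\cap N^+(M)|>q-3m$. The out-neighbours of $x$ outside $X$ lie in $N^+(M)\setminus U$, so there are fewer than $3m$ of them. This means that $x\in G_0$, a contradiction. Claim~\ref{cl:sparse} follows.

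\medskip
Fix $G\subseteq G_0$ of size $2m$, and let $F=L'\setminus(X\cup N^+(L))$. By~\eqref{eq:X}, $|F|>(4q-m)-2q-q\ge q/2$. At most $6m^2$ arcs go from $G$ to $F$. Put $\Delta=24m^2/q$, and let $F_0$ be the set of vertices of $F$ with at most $\Delta$ in-neighbours in $G$. Then $|F\setminus F_0|\le q/4$, so $|F_0|\ge q/4$.

Choose $m$ distinct vertices of $G$ one by one. Each time, take an unchosen vertex with the fewest out-neighbours in the current set $F_0$, and delete these out-neighbours from $F_0$. At least $m$ vertices of $G$ are available at each step, so a step deletes at most a $\Delta/m$ fraction of $F_0$. We have $\Delta/m\le1/2$ and $\Delta\le\frac16\log_2q$, and $1-z\ge4^{-z}$ for $0\le z\le1/2$. Therefore the number of vertices left in $F_0$ is at least
\[
\frac q4\Big(1-\frac\Delta m\Big)^m\ge\frac q4\cdot4^{-\Delta}\ge\frac{q^{2/3}}4\ge m.
\]
Let $G'$ be the set of chosen vertices, and put $L''=(L\cap L')\cup G'\subseteq L'$. The vertices left in $F_0$ belong to $L'$ but not to $N^+[L'']$, so $|N^+[L'']|\le|N^+[L']|-m$. Since $L\cap L''=L\cap L'$, this gives $c(L,L'')\le c(L,L')-m$. Since $|L''|=|L\cap L'|+m$, we also have $c(L'',L')=c(L,L')-m$. Both costs are at most $5q-m$.
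\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jungle}]
Run the algorithm of Proposition~\ref{prop:pil}(c). Unless it finds a $k$-jungle, Lemma~\ref{lem:query} becomes applicable. Starting from $L=\emptyset$, repeatedly apply Lemma~\ref{lem:step} and replace $L$ by $L'$. After at most $n$ rounds we find a $k$-jungle or reach $V$. In the latter case we have a sequence of at most $2n$ moves from $\emptyset$ to $V$, each of cost at most $5q-m$. Lemmas~\ref{lem:stitch} and~\ref{lem:chain} turn it into a path decomposition of width at most $5q-m-1=5k-6-m_k$. Each round takes time $k^{O(1)}n$.
\end{proof}

\subsection{Tournaments without jungles: proof of Theorem~\ref{thm:lower}}

The example has almost $2k$ vertices of small outdegree, almost $2k$ vertices of small indegree, and $k-1$ others. A few random arcs destroy all separations with two large sides.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
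Let $s=\lceil\sqrt{k\ln k}\rceil$ and $\pi=s/k$, where $k$ is large; in particular $\pi\le1/2$. Take disjoint sets $X,Z,Y$, in this order, with $|X|=|Y|=2k-20s$ and $|Z|=k-1$. Their union $V$ has size $n=5k-1-40s$. Orient all pairs of vertices independently. A pair inside one of the three sets is oriented uniformly. Any other pair is oriented from the earlier set to the later one with probability $\pi$, and backwards otherwise.

The expected outdegree of a vertex of $X$ is at most $k-10s+3k\pi=k-7s$. By Hoeffding's inequality, the outdegree is at least $k-1$ with probability at most $\exp(-2(6s)^2/(5k))\le k^{-14}$. The same holds for indegrees in $Y$. Next, let $h=3s$. For two given disjoint $h$-element sets, the probability that no arc goes from the first to the second is at most $(1-\pi)^{h^2}\le k^{-9s}$. There are at most $(5k)^{6s}$ such pairs of sets. So for large $k$ there is a tournament $T$ in which
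\begin{itemize}
\item[(i)] $|N^+[x]|\le k-1$ for all $x\in X$, and $|N^-[y]|\le k-1$ for all $y\in Y$;
\item[(ii)] there is an arc from every $h$-element set to every $h$-element set disjoint from it.
\end{itemize}

Let $J$ be a set of $k$ vertices. It meets $X\cup Y$. If $x\in J\cap X$, take $L=\{x\}$; if instead $y\in J\cap Y$, take $L=V\setminus N^-[y]$. By (i), $\partial(L)<k$ and $J$ meets both $L$ and $R(L)$. So $T$ has no $k$-jungle.

By (ii), every set $L$ of size $h$ has $|R(L)|<h$, and so $\partial(L)\ge n-2h+1=5k-46s$. Lemma~\ref{lem:chain} completes the proof.
\end{proof}

\subsection{Approximation of pathwidth: proof of Theorem~\ref{thm:approx}}

Order the vertices by nondecreasing outdegree, and let $V_i$ be the set of the first $i$ of them.

\begin{definition}[\textbf{Frame}]
A \emph{frame} is a pair $(X,P)$ of one of the following two forms:
\begin{itemize}
\item $(V_i,V_i)$, where $0\le i\le n$;
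\item $(N^+[x],\,V\setminus N^-[y])$, where $x,y\in V$ and $d^+(y)\le d^+(x)$.
\end{itemize}
It \emph{fits} a set $L$ if $L\subseteq P$ and $X\subseteq N^+[L]$. For $0\le t\le n$, let $\Phi_t$ be the set of frames with $t\le|P|$ and $|X|\le t+k$.
\end{definition}

\begin{lemma}\label{lem:frame}
\begin{itemize}
\item[(i)] Every frame $(X,P)$ satisfies $|P|\le|X|$.
\item[(ii)] For every $L$ with $\partial(L)\le k$, some frame in $\Phi_{|L|}$ fits $L$.
\item[(iii)] In time $O(k^2n+n^2)$ one can either conclude that $\pw(T)>k$, or list all the sets $\Phi_t$, each of size $O(k^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is trivial for frames of the first form. For the second form, every vertex outside $N^-[y]$ is an out-neighbour of $y$, so
\begin{equation}\label{eq:frame}
|P|\le d^+(y)\le d^+(x)<|X|.
\end{equation}

For (ii), suppose first that no vertex of $R(L)$ precedes a vertex of $L$ in the ordering. Then the shortest prefix $V_i$ containing $L$ avoids $R(L)$, and $(V_i,V_i)$ fits $L$. Otherwise some $y\in R(L)$ precedes some $x\in L$, and $(N^+[x],V\setminus N^-[y])$ is a frame that fits $L$. In both cases $|L|\le|P|$ and $|X|\le|N^+[L]|\le|L|+k$.

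For (iii), by Proposition~\ref{prop:pil}(a) we may assume that, for each $t$, at most $5k+1$ vertices have outdegree in $[t,t+k]$. By~\eqref{eq:frame}, a frame of the second form in $\Phi_t$ is given by two of these vertices. Hence $|\Phi_t|\le(k+1)+(5k+1)^2$. We store each frame as the index $i$ or the pair $(x,y)$.
\end{proof}

Inequality (i) is useful for the following reason. If $(X,P)$ is a frame and $L\subseteq P$, then
\begin{equation}\label{eq:key}
|N^+[L]\cup X|-|L|\le b\quad\Longrightarrow\quad\partial(L)\le b\ \text{ and }\ |P\setminus L|\le|X|-|L|\le b.
\end{equation}
So a minimum cut for a frame automatically captures almost all of $P$, although a cut query puts no constraint on the size of $L$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Proposition~\ref{prop:pil}(b) and Lemma~\ref{lem:frame}(iii). Unless we learn that $\pw(T)>k$, we have the sets $\Phi_t$ and may use Lemma~\ref{lem:query}. Call a sequence of frames $(X_t,P_t)\in\Phi_t$, $t=0,\ldots,n$, \emph{good} if
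\[
\kappa(X_t,P_t)\le k\quad(0\le t\le n)\qquad\text{and}\qquad\kappa(X_t,P_{t-1}\cap P_t)\le k+1\quad(1\le t\le n).
\]
Each condition involves at most two consecutive frames. Thus $O(k^4n)$ cut queries and a search in a layered digraph find a good sequence if there is one.

Suppose that $\pw(T)\le k$, and let $L_0,\ldots,L_n$ be a $k$-chain to $V$. For each $t$ choose $(X_t,P_t)\in\Phi_t$ that fits $L_t$. The set $L_t$ shows that $\kappa(X_t,P_t)\le k$. Moreover $L_{t-1}\subseteq P_{t-1}\cap P_t$ and $N^+[L_{t-1}]\cup X_t\subseteq N^+[L_t]$, so
\[
\kappa(X_t,P_{t-1}\cap P_t)\le|N^+[L_t]|-(t-1)\le k+1.
\]
This sequence is good. Hence, if no good sequence exists, we may report that $\pw(T)>k$.

Now take any good sequence. Let $A_t\subseteq P_t$ attain $\kappa(X_t,P_t)$, and let $B_t\subseteq P_{t-1}\cap P_t$ attain $\kappa(X_t,P_{t-1}\cap P_t)$. Applying~\eqref{eq:key} to the frame $(X_t,P_t)$ gives
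\[
\partial(A_t)\le k,\qquad|P_t\setminus A_t|\le k,\qquad\partial(B_t)\le k+1,\qquad|P_t\setminus B_t|\le k+1.
\]
It follows that
\begin{align*}
c(A_{t-1},B_t)&\le\partial(B_t)+|P_{t-1}\setminus A_{t-1}|\le2k+1,\\
c(B_t,A_t)&\le\partial(A_t)+|P_t\setminus B_t|\le2k+1.
\end{align*}
At the two ends we have $|P_0|\le k$ and $P_n=V$, so $c(\emptyset,A_0)\le2k$ and $c(A_n,V)\le k$. Applying Lemmas~\ref{lem:stitch} and~\ref{lem:chain} to the sequence $\emptyset,A_0,B_1,A_1,\ldots,B_n,A_n,V$ gives a path decomposition of width at most $2k$. We have used $O(k^4n)$ queries, so the total running time is $k^{O(1)}n^2$.
\end{proof}

\subsection{Exact computation: proof of Theorem~\ref{thm:exact}}

The \emph{closure} of $L$ is $\cl(L)=\{v:N^+[v]\subseteq N^+[L]\}$. It contains $L$ and has the same closed out-neighbourhood. A set is \emph{closed} if it equals its closure. Restricting the search for a chain to closed sets is a known device~\cite{SV}. The new point is that semi-complete digraphs have few of them.

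\begin{lemma}\label{lem:count}
A frame fits at most $2^k$ closed sets $L$ with $\partial(L)\le k$.
\end{lemma}

\begin{proof}
Let $(X,P)$ be the frame, and put $D=X\setminus P$ and $U=P\setminus X$. By Lemma~\ref{lem:frame}(i), $|U|\le|D|$. If the frame fits $L$, then $D\subseteq N^+(L)$, so we may assume that $|D|\le k$. There are at most $2^{|D|}$ possibilities for $U\cap L$. Fix one of them, and put
\[
P'=(P\cap X)\cup(U\cap L),\qquad Q'=V\setminus(P'\cup D).
\]
Then $L\subseteq P'\subseteq N^+[L]$ and $R(L)\subseteq Q'$. Let $H$ be the bipartite graph formed by the arcs from $P'$ to $Q'$. It depends only on the frame and on $U\cap L$.

The set $S=N^+(L)\setminus D$ has size at most $k-|D|$, and it determines $L=P'\setminus S$. It is a vertex cover of $H$: if the tail of an arc of $H$ is not in $S$, then it is in $L$, and the head is in $S$. This cover is inclusion-minimal. Indeed, a vertex of $S\cap Q'$ has an in-neighbour in $L$, and a vertex of $S\cap P'$ has an out-neighbour in $R(L)$ because $L$ is closed. Branching on the two ends of an uncovered edge shows that a graph has at most $2^b$ minimal vertex covers of size at most $b$. So there are at most $2^{|D|}\cdot2^{k-|D|}=2^k$ possibilities for $L$.
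\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:frame}(iii). Unless we learn that $\pw(T)>k$, Lemmas~\ref{lem:frame} and~\ref{lem:count} show that there are $O(2^kk^2n)$ closed sets $L$ with $\partial(L)\le k$. They include $\emptyset$ and $V$. Make them the nodes of a digraph. Call $v\notin L$ \emph{admissible} for $L$ if $\partial(L\cup\{v\})\le k$, and in this case put an arc from $L$ to $\cl(L\cup\{v\})$.

We claim that $V$ is reachable from $\emptyset$ if and only if $\pw(T)\le k$. Given a path, replace each arc by first adding $v$ and then adding the remaining vertices of the closure one at a time. The latter additions decrease $\partial$, so we get a $k$-chain to $V$. Conversely, let $L_0,\ldots,L_n$ be a $k$-chain to $V$, with $L_t=L_{t-1}\cup\{v_t\}$, and let $C_t=\cl(L_t)$. If $v_t\in C_{t-1}$, then $C_t=C_{t-1}$. Otherwise $C_{t-1}\cup\{v_t\}$ contains $L_t$ and has the same closed out-neighbourhood. So $v_t$ is admissible for $C_{t-1}$, and there is an arc from $C_{t-1}$ to $C_t$.

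We search this digraph from $\emptyset$, keeping the visited nodes in a trie. With a node $L$ we store $N^+[L]$ and the numbers $\rho(u)=|N^+[u]\cap R(L)|$ for all $u\in V$. A vertex $v\notin L$ is admissible if and only if $\partial(L)+\rho(v)-1\le k$. At most $k$ admissible vertices lie in $N^+(L)$. At most $2k+1$ lie in $R(L)$, since they have outdegree at most $k$ in $T[R(L)]$. Adding an admissible vertex removes at most $k+1$ vertices from $R(L)$, so the new numbers are computed in time $O(kn)$. The closure consists of the vertices whose new number is zero. A node is thus processed in time $O(k^2n)$, and the total time is $O(2^kk^4n^2)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

The largest pathwidth of a semi-complete digraph without a $k$-jungle is $5k-\Theta(\sqrt{k\log k})$, and the same holds for tournaments. We have not determined the constant in the second term.

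The optimality of the approximation ratio $2$ is conditional on SSEH. Our reduction uses the hypothesis only through the hardness of balanced bicliques in Proposition~\ref{prop:man}, so an unconditional proof of that proposition would make all of Theorem~\ref{thm:hard} unconditional. We also have no lower bound matching Theorem~\ref{thm:exact}. Does the Exponential Time Hypothesis exclude running time $2^{o(k)}n^{O(1)}$?

\begin{thebibliography}{99}\small

\bibitem{ACP} S.~Arnborg, D.~G. Corneil, A.~Proskurowski. Complexity of finding embeddings in a $k$-tree. \emph{SIAM J. Algebraic Discrete Methods} 8 (1987), 277--284.

\bibitem{BPP} F.~Barbero, C.~Paul, Mi.~Pilipczuk. Exploring the complexity of layout parameters in tournaments and semi-complete digraphs. \emph{ICALP 2017}. arXiv:1706.00617.

\bibitem{BS} D.~Bienstock, P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12 (1991), 239--245.

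\bibitem{FP13} F.~V. Fomin, Mi.~Pilipczuk. Jungles, bundles, and fixed parameter tractability. \emph{SODA 2013}. arXiv:1112.1538.

\bibitem{FP19} F.~V. Fomin, Mi.~Pilipczuk. On width measures and topological problems on semi-complete digraphs. \emph{J. Combin. Theory Ser. B} 138 (2019), 78--165.

\bibitem{FS} A.~Fradkin, P.~Seymour. Tournament pathwidth and topological containment. \emph{J. Combin. Theory Ser. B} 103 (2013), 374--384.

\bibitem{HT} F.~Havet, S.~Thomass\'e. Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture. \emph{J. Graph Theory} 35 (2000), 244--256.

\bibitem{KS} I.~Kim, P.~Seymour. Tournament minors. \emph{J. Combin. Theory Ser. B} 112 (2015), 138--153.

\bibitem{KKL} S.~Kim, O.~Kwon, M.~Lee. An FPT algorithm for cycle rank on semi-complete digraphs. arXiv:2606.29336, 2026.

\bibitem{Kin} N.~G. Kinnersley. The vertex separation number of a graph equals its path-width. \emph{Inform. Process. Lett.} 42 (1992), 345--350.

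\bibitem{KKT} K.~Kitsunai, Y.~Kobayashi, H.~Tamaki. On the pathwidth of almost semicomplete digraphs. \emph{ESA 2015}. arXiv:1507.01934.

\bibitem{LMM} D.~Lokshtanov, P.~Misra, J.~Mukherjee, F.~Panolan, G.~Philip, S.~Saurabh. 2-approximating feedback vertex set in tournaments. \emph{SODA 2020}, 1010--1018.

\bibitem{Man} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. arXiv:1705.03581, 2017.

\bibitem{MS} S.~Modak, S.~Saurabh. A deterministic 2-approximation for feedback vertex set in tournaments. arXiv:2612.13172, 2026.

\bibitem{Nag} H.~Nagamochi. Linear layouts in submodular systems. \emph{ISAAC 2012}.

\bibitem{Pil} Mi.~Pilipczuk. Computing cutwidth and pathwidth of semi-complete digraphs via degree orderings. \emph{STACS 2013}, 197--208. arXiv:1210.5363.

\bibitem{RS} P.~Raghavendra, D.~Steurer. Graph expansion and the Unique Games Conjecture. \emph{STOC 2010}.

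\bibitem{SV} K.~Suchan, Y.~Villanger. Computing pathwidth faster than $2^n$. \emph{IWPEC 2009}.

\bibitem{YC} B.~Yang, Y.~Cao. Digraph searching, directed vertex separation and directed pathwidth. \emph{Discrete Appl. Math.} 156 (2008), 1822--1837.

\end{thebibliography}

\appendix

\section{Omitted proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Given a $p$-chain to $V$, put $W_t=N^+[L_t]\setminus L_{t-1}$, so that $|W_t|=\partial(L_t)+1$. A vertex occurs in the bags from the step at which it enters $N^+[L_t]$ to the step at which it enters $L_t$. At the latter step all its out-neighbours have already occurred. So this is a path decomposition of width at most $p$.

Conversely, given a path decomposition of width at most $p$, order the vertices $v_1,\ldots,v_n$ by their last bags, and put $L_t=\{v_1,\ldots,v_t\}$. Let $W_j$ be the last bag containing $v_t$. A vertex of $N^+(L_t)$ occurs first no later than $W_j$, and last no earlier than $W_j$. Hence $N^+(L_t)\subseteq W_j\setminus\{v_t\}$, and $\partial(L_t)\le p$.
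\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
For $L\subseteq P$, the set $(N^+[L]\cup X)\setminus L$ meets every path from $X$ to $V\setminus P$, namely in its first vertex outside $L$. Conversely, let $S$ meet all these paths, and let $L$ be the set of vertices reachable from $X\setminus S$ in $T-S$. Then $L\subseteq P$ and $(N^+[L]\cup X)\setminus L\subseteq S$. So a cut query amounts to finding a minimum vertex cut from $X$ to $V\setminus P$.

We may assume that the given decomposition has $r\le n$ bags. Let $[a_v,b_v]$ be the interval of bags containing $v$. If $b_v<a_u$, then $(v,u)\notin E$, and so $(u,v)\in E$. Only $O(kn)$ pairs of vertices share a bag, because such a pair shares the first bag of one of its members. Build a network on $V\cup\{z_1,\ldots,z_r\}$ with the following arcs:
\begin{itemize}
\item the arcs of $T$ between vertices that share a bag;
\item $(z_{i+1},z_i)$ for $1\le i<r$;
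\item $(z_{b_v},v)$ for every $v\in V$, and $(u,z_{a_u-1})$ for every $u\in V$ with $a_u>1$.
\end{itemize}
It has $O(kn)$ arcs. For $u,v\in V$, we have $(u,v)\in E$ if and only if the network has a nontrivial path from $u$ to $v$ with no internal vertex in $V$. Hence $N^+[L]$ is found by one search in the network. Giving capacity $1$ to the vertices of $V$ and infinite capacity to the nodes $z_i$ preserves vertex cuts. A query with bound $O(k)$ is then answered by $O(k)$ augmentations of the Ford--Fulkerson algorithm.
\end{proof}

\section{Hardness of pathwidth: proof of Theorem~\ref{thm:hard}}\label{app:hard}

We first reduce from semi-complete digraphs to tournaments.

\begin{lemma}\label{lem:blowup}
Given a semi-complete digraph $T$, one can construct in polynomial time a tournament $T'$ and an integer $m$ such that $m\cdot\pw(T)\le\pw(T')<m\cdot(\pw(T)+1)$.
\end{lemma}

\begin{proof}
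Let $m=2^d$ be the least power of $4$ exceeding $64n^2$, and let $h=4\sqrt m$. Then $2hn<m$. The vertex set of $T'$ is $V\times\mathbb F_2^d$, with an arbitrary linear order $\prec$. We call $\{u\}\times\mathbb F_2^d$ the \emph{fibre} of $u$. Consider a pair $(u,a)\prec(v,b)$. If $u$ and $v$ are joined by exactly one arc of $T$, orient the pair in the same direction. Otherwise orient it from $(u,a)$ to $(v,b)$ if $\langle a,b\rangle=0$, and backwards if $\langle a,b\rangle=1$. Replacing every vertex by its fibre in an optimal decomposition of $T$ proves the upper bound.

\begin{claim}\label{cl:ramsey}
Suppose that $u=v$ or $(u,v)\in E$. Let $P$ and $Q$ be disjoint $h$-element subsets of the fibres of $u$ and $v$, respectively. Then $T'$ has an arc from $P$ to $Q$.
\end{claim}

This is clear if $(u,v)$ is the only arc between $u$ and $v$. Otherwise, by comparing the medians of $P$ and $Q$, we find subsets $P'\subseteq P$ and $Q'\subseteq Q$ of size $h/2$, one of which entirely precedes the other. If no arc goes from $P$ to $Q$, then the inner product is constant on $P'\times Q'$. The matrix $((-1)^{\langle a,b\rangle})_{a,b}$ has operator norm $\sqrt m$, so this forces $|P'||Q'|\le m$ (Lindsey's lemma). But $|P'||Q'|=4m$, which proves the claim.

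\medskip
Now take a $\pw(T')$-chain to $V(T')$. For a member $L'$ of this chain, let $L$ be the set of vertices of $T$ whose fibres have at least $h$ elements in $L'$. These sets grow from $\emptyset$ to $V$, by at most one vertex per step. Consider the step at which a vertex $u$ enters $L$, and let $v\in N^+(L)\cup\{u\}$. The fibre of $v$ has at most $h$ elements in $L'$, and by Claim~\ref{cl:ramsey} it has fewer than $h$ elements in $R(L')$. Therefore $\partial(L')\ge(m-2h)(\partial(L)+1)$. By Lemma~\ref{lem:chain}, $\partial(L)\ge\pw(T)$ at one of these steps. Since $2h(\pw(T)+1)\le2hn<m$, we get $\pw(T')\ge m\cdot\pw(T)$.
\end{proof}

For disjoint sets $X,Y$ and $A\subseteq X\times Y$, let $T(X,Y,A)$ be the semi-complete digraph with all arcs inside $X$, all arcs inside $Y$, all arcs from $Y$ to $X$, and the arcs of $A$. This is a directed version of the co-bipartite graphs used by Arnborg, Corneil and Proskurowski~\cite{ACP}. For the approximation lower bound we need a result of Manurangsi.

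\begin{proposition}[{\cite[Section~4]{Man}}]\label{prop:man}
Assume SSEH and fix $\delta>0$. Given a bipartite graph with both sides of size $\ell$, it is \NP-hard to distinguish whether it contains a complete bipartite subgraph with $(1/2-\delta)\ell$ vertices on each side, or contains none with $\delta\ell$ vertices on each side.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We construct semi-complete digraphs and then apply Lemma~\ref{lem:blowup}.

\lead{(a) Exact computation.} The pathwidth of an undirected graph $H$ is \NP-hard to compute~\cite{ACP}. It equals the minimum, over all orderings of $V(H)$, of the maximum of $|N_H[L]|-|L|$ over the prefixes $L$~\cite{Kin}. Let $\ell=|V(H)|$, and let $X$ and $Y$ be two copies of $V(H)$. Let $A$ contain $(x,y)$ whenever $x$ and $y$ are copies of equal or adjacent vertices, and put $T=T(X,Y,A)$.

If $L$ meets $Y$, then $\partial(L)=2\ell-|L|$, which is the largest value possible for a set of this size. So in any chain we may postpone all vertices of $Y$ to the end without increasing $\partial$. For $\emptyset\ne L\subseteq X$ we have $\partial(L)=\ell+|N_H[L]|-|L|$, and for $L\supseteq X$ we have $\partial(L)\le\ell$. Hence $\pw(T)=\ell+\pw(H)$. By Lemma~\ref{lem:blowup}, $\pw(T)=\lfloor\pw(T')/m\rfloor$, which proves the first assertion.

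\lead{(b) Approximation.} Fix an integer $r\ge1$ and a real $0<\delta<1/(4r)$. Take an instance of Proposition~\ref{prop:man} with sides $X$ and $Y$; we may assume that $\ell$ is large, and in particular that $\delta\ell\ge1$. Let $A\subseteq X^r\times Y^r$ consist of the pairs of tuples that are \emph{non-adjacent in every coordinate}. Put $T=T(X^r,Y^r,A)$ and $M=\ell^r$.

Suppose that the instance is of the second kind. We show by induction on $r$ that if $P\subseteq X^r$ and $Q\subseteq Y^r$ both have density greater than $r\delta$, then $A$ contains a pair from $P\times Q$. For $r=1$ this is the assumption. For $r>1$, more than $\delta\ell$ values of the first coordinate define a slice of $P$ of density greater than $(r-1)\delta$, and the same holds for $Q$. Among these values there is a non-adjacent pair, and we apply the induction hypothesis to the two slices.

Let $L$ be any set of $h=\lfloor r\delta M\rfloor+1$ vertices of $T$. If $L$ meets $Y^r$, then $R(L)=\emptyset$. Otherwise $L\subseteq X^r$ and $R(L)\subseteq Y^r$, so $|R(L)|<h$. By Lemma~\ref{lem:chain},
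\begin{equation}\label{eq:no}
\pw(T)\ge2M-2h+1\ge(2-2r\delta)M-1.
\end{equation}

Suppose now that the instance is of the first kind. Let $X_0\subseteq X$ and $Y_1\subseteq Y$ be the sides of a complete bipartite subgraph, both of size $b=\lceil(1/2-\delta)\ell\rceil\le\ell/2$. Choose $X_1\subseteq X\setminus X_0$ and $Y_0\subseteq Y\setminus Y_1$, also of size $b$. For $\alpha\in\{0,1\}^r$ put $X_\alpha=\prod_iX_{\alpha_i}$ and $Y_\alpha=\prod_iY_{\alpha_i}$. Order $\{0,1\}^r$ lexicographically. If $\alpha<\beta$, then $\alpha_i=0$ and $\beta_i=1$ for some $i$, so no arc goes from $X_\alpha$ to $Y_\beta$. Consequently the bags
\[
W_\alpha=V(T)\setminus\Big(\bigcup_{\beta<\alpha}X_\beta\cup\bigcup_{\beta>\alpha}Y_\beta\Big),\qquad\alpha\in\{0,1\}^r,
\]
form a path decomposition of $T$. Each has size $2M-(2^r-1)b^r$, so
\begin{equation}\label{eq:yes}
\pw(T)\le2M-(1-2^{-r})(1-2\delta)^rM\le(1+2^{-r}+2r\delta)M.
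\end{equation}

By Lemma~\ref{lem:blowup}, $\pw(T')/m$ differs from $\pw(T)$ by less than $1$. Choose $r$ large and then $\delta$ small. For all large $\ell$, the bounds~\eqref{eq:no} and~\eqref{eq:yes} then separate the values of $\pw(T')$ in the two cases by a factor greater than $2-\varepsilon$.
\end{proof}

\end{document}
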